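\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title[A loop theorem for string rewriting]{A loop theorem for inverses of confluent rewriting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68Q42, 20M05, 03D03}
\keywords{One-rule rewriting system, termination, loop, one-relator monoid, cycle-free presentation}

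\begin{document}

\begin{abstract}
Let $l\to r$ be a string rewriting rule whose inverse $r\to l$ is confluent; for instance, $r$ may be any unbordered word and $l$ any word at all. We prove that there is a finite set of looping words such that a word has an infinite derivation if and only if it rewrites to a word containing one of them. For these rules, this settles Zantema's question of whether one-rule non-termination always comes from a loop, and shows that termination on a given word is decidable. We deduce the result from the same theorem for systems with any finite number of rules which are cycle-free and have non-overlapping right-hand sides. It follows that, in a one-relator monoid whose relation is a complete rewriting system, the elements with infinitely many representatives form a finitely generated ideal with decidable membership. The case of an arbitrary rule, and the uniform termination problem, are not resolved here.
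\end{abstract}

\maketitle

\section{Introduction}

A single defining relation is enough to make the basic algorithmic questions about words difficult. In their paper showing that one-relator monoids are of type $\mathrm{FP}_\infty$, Gray and Steinberg~\cite{GS} name three such questions: the word problem, the existence of finite complete rewriting systems, and the decidability of termination for one-rule string rewriting systems. This paper concerns the third.

The termination problem has two forms. The \emph{local} problem asks whether a given word has an infinite derivation, and the \emph{uniform} problem asks whether some word does. Matiyasevich and S\'enizergues~\cite{MS} proved that both are undecidable for three rules. The one-rule problem is recorded under Problem~21 of the RTA list~\cite{RTA}. See~\cite{Der} for its history and~\cite{Kfo} for a recent statement, which asks in particular for natural classes of rules for which either form is decidable.

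The obvious source of infinite derivations is a \emph{looping} word, that is, a word $y$ with $y\to^+ uyv$ for some $u$ and $v$. Geser and Zantema~\cite{GZ} found a non-terminating system with two rules and no looping word. Whether this can happen with one rule is Zantema's Problem~95 in~\cite{RTA}.

Several families of rules are understood. Kurth~\cite{Kur} analysed loops of length at most three. McNaughton~\cite{McN} treated systems with an inhibitor, a letter which every rule creates and no rule destroys. Zantema and Geser~\cite{ZG} classified the rules $0^i1^j\to 1^k0^m$, and S\'enizergues~\cite{Sen} dealt with every rule whose left-hand side is $0^i1^j$. Geser decided termination when some letter does not increase in number~\cite{Ges1} and when the two sides have one pair of overlaps~\cite{Ges2}. Moczyd\l owski and Geser~\cite{MG} did the same for single-threaded rules. The work closest to ours is that of Shikishima-Tsuji, Katsura and Kobayashi~\cite{SKK,KKS}, who reduced the study of confluent rules to that of unbordered left-hand sides and settled many cases.

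We impose confluence on the \emph{inverse} rule instead. Say that $x$ \emph{reaches} $y$ if $x\to^* uyv$ for some $u$ and $v$.

\begin{theorema}
Let $l\to r$ be a rule such that $r\to l$ is confluent. Then there is a finite set $L$ of looping words such that a word has an infinite derivation under $l\to r$ if and only if it reaches a member of $L$. The local termination problem for such rules is decidable.
\end{theorema}

The hypothesis holds whenever $r$ is unbordered. Then nothing is assumed about $l$, about the numbers of occurrences of letters, or about the overlaps of $l$ with $r$. In particular, $l$ may overlap itself, and derivations may branch irreversibly.

Theorem~A follows from a result with no bound on the number of rules. Its hypotheses are defined in Section~\ref{s:prelim}. The first is a mild extension of the cycle-free condition of Adian~\cite{Adi1}.

\begin{theoremb}
The conclusions of Theorem~A hold for every finite rewriting system which is cycle-free and has overlap-free right-hand sides.
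\end{theoremb}

These results fall short of a full solution of the one-rule problem in two respects. They do not cover all rules with a bordered right-hand side. Also, the proof gives no way of computing $L$, so it does not decide uniform termination, which is the question of whether $L$ is empty.

The proof does not classify the overlaps between the two sides of a rule. It compares different ways in which one word can have been produced. Cycle-freeness forces two different histories of a word to follow one of finitely many patterns, and these patterns are well-quasi-ordered. The analysis of histories is related to Adian's prefix decomposition~\cite{Adi2}. The use of minimal non-terminating words is standard in termination theory. The passage from Theorem~B to Theorem~A uses the strong compression of Adian and Oganesian, for which see~\cite[Section~3]{NB}.

Section~\ref{s:prelim} contains definitions, and Section~\ref{s:outline} gives precise statements and an outline. Histories of words are introduced in Section~\ref{s:shapes} and compared in Section~\ref{s:rigid}. Theorem~B is proved in Section~\ref{s:proofB} and Theorem~A in Section~\ref{s:one}. Section~\ref{s:hyp} discusses the hypotheses.

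\section{Preliminaries}\label{s:prelim}

\subsection*{Rewriting systems}
We refer to~\cite{BO} for background. A \emph{rewriting system} over a finite alphabet $A$ is a finite set of rules $l\to r$ with $l,r\in A^*$. A \emph{step} replaces an occurrence of some $l$, the \emph{redex}, by the corresponding $r$. A \emph{derivation} is a sequence of steps. A word is \emph{terminating} if no infinite derivation starts from it. A \emph{border} of a word is a non-empty proper prefix which is also a suffix.

We write $x\succeq y$ if $x$ reaches $y$. This relation is reflexive and transitive. Looping words are non-terminating, and so is any word which reaches a non-terminating word. By K\"onig's lemma, the derivations from a terminating word have bounded length, so such a word reaches only finitely many words.

A non-terminating word is \emph{critical} if all its proper factors are terminating. Every non-terminating word has a critical factor.

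A \emph{sink} is a non-terminating word $x$ which is reached by every non-terminating word that $x$ reaches. Every sink is looping: apply the definition to the second word of an infinite derivation from it. Two sinks are \emph{equivalent} if they reach each other. A non-terminating word reached by a sink is an equivalent sink.

\subsection*{Cycles and overlaps}

\begin{definition}
Let $p,q\geq 0$. A system \emph{has margins} $p,q$ if the two sides of each rule have length greater than $\max(p,q)$, have the same first $p$ letters, and have the same last $q$ letters. Its \emph{left graph} has vertex set $A^{p+1}$ and one edge for each rule $l\to r$, directed from the prefix of $l$ of length $p+1$ to that of $r$. Its \emph{right graph} is defined in the same way using suffixes of length $q+1$. The system is \emph{cycle-free} if, for some choice of margins, both graphs are forests when directions are ignored. In particular they have no loops or multiple edges.
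\end{definition}

For $p=q=0$ this is Adian's condition.

\begin{definition}
A system has \emph{overlap-free right-hand sides} if the right-hand side of a rule is never a factor of the right-hand side of a different rule, and no non-empty proper suffix of a right-hand side is a prefix of a right-hand side.
\end{definition}

It follows that no non-empty proper prefix of a right-hand side is a suffix of a right-hand side. Thus both definitions are invariant under reversing all words.

\subsection*{Downsets}
A \emph{downset} of a partially ordered set is a downward closed subset.

\begin{lemma}\label{l:wqo}
Let $X$ be a partially ordered set which is a finite union of downsets, each isomorphic to a downset of $\N^2$. For every infinite sequence $E_1,E_2,\ldots$ of downsets of $X$ there are $i<j$ with $E_i\subseteq E_j$. In particular, every decreasing sequence of downsets is eventually constant.
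\end{lemma}

\begin{proof}
A downset of $\N^2$ is a finite union of rectangles $[0,a)\times[0,b)$ with $a,b\in\N\cup\{\infty\}$. So each $E_i$ is described by a finite list of elements of a disjoint union of finitely many copies of $(\N\cup\{\infty\})^2$. This union is well-quasi-ordered. By Higman's lemma~\cite{Hig} there are $i<j$ such that each rectangle listed for $E_i$ lies in one listed for $E_j$.
\end{proof}

\section{Statement of results and proof outline}\label{s:outline}

The following is the precise form of Theorem~B. One takes $L$ to be a set of representatives of the equivalence classes of sinks.

\begin{theorem}\label{t:B}
Let $\cS$ be a cycle-free rewriting system with overlap-free right-hand sides.
\begin{enumerate}[(i)]
\item Every non-terminating word reaches a sink.
\item There are only finitely many sinks up to equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:A}
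If the rule $r\to l$ is confluent, then there is a finite set $L$ of looping words for $l\to r$ such that every non-terminating word reaches a member of $L$.
\end{theorem}

The decidability assertions follow at once.

\begin{corollary}\label{c:dec}
There is an algorithm which, given a system as in Theorem~\ref{t:B} or Theorem~\ref{t:A} and a word $w$, decides whether $w$ is terminating.
\end{corollary}

\begin{proof}
For $n=1,2,\ldots$ list the derivations from $w$ with at most $n$ steps. If none has $n$ steps, then $w$ is terminating. If some factor $y$ of a word in the list satisfies $y\to^+uyv$ in at most $n$ steps, then $w$ is non-terminating. By the theorems, one of the two eventually happens.
\end{proof}

\begin{corollary}\label{c:monoid}
Let $M=\langle A\mid u=v\rangle$, where the rule $u\to v$ is terminating and confluent. The elements of $M$ represented by infinitely many words form a finitely generated, possibly empty, two-sided ideal. Membership in this ideal is decidable.
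\end{corollary}

\begin{proof}
The words representing $m$ are those derivable from its normal form by the rule $v\to u$. No word returns to itself under this rule. So $m$ has infinitely many representatives exactly when its normal form is non-terminating for $v\to u$, and this is decidable by Corollary~\ref{c:dec}. Such elements form an ideal, since infinitely many representatives of $m$ give infinitely many of each multiple of $m$. By Theorem~\ref{t:A} the ideal is generated by the images of the words in $L$.
\end{proof}

We now outline the proof of Theorem~\ref{t:B}(i). From a non-terminating word we construct critical words $W_1\succeq W_2\succeq\cdots$ and consider the set $\cR$ of words reached by all of them. It will be enough to find a non-terminating word in $\cR$. If there is none, then $\cR$ is infinite.

Fix a large $m$, take $y\in\cR$, and try to undo the steps which produce $y$ from $W_m$ without leaving $\cR$. The word $y$ is also produced from each later $W_n$. If all these histories end with the same step, then that step can be undone inside $\cR$. If they do not, the history of $y$ is \emph{exceptional} (Proposition~\ref{p:rigid}). Lemma~\ref{l:wqo} shows that, for large $m$, every exceptional history available from $W_m$ is available from all $W_n$. So a step can be undone in this case too.

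We may therefore continue until we meet a letter of $W_m$ itself. Since $W_m$ is critical, we then have one of finitely many words. Hence finitely many terminating words reach all of the infinite set $\cR$, which is impossible. Part (ii) uses the same argument to compare two sinks.

\section{Occurrences and their shapes}\label{s:shapes}

In Sections~\ref{s:shapes}--\ref{s:proofB} we fix a system $\cS$ as in Theorem~\ref{t:B}, with margins $p,q$. Let $N$ be the greatest length of a right-hand side. Each statement has a mirror image, obtained by reversing words and exchanging $p$ with $q$.

\subsection*{Following letters through a derivation}
We regard a step as destroying every letter of its redex and creating every letter of the right-hand side, even where the two words agree. The letters of the first word of a derivation are \emph{original} and have \emph{depth} $0$. The depth of a created letter is one more than the greatest depth of a letter destroyed by the step which creates it. A derivation containing a letter of depth $d$ has at least $d$ steps.

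Two observations will be used repeatedly.
\begin{enumerate}[(O1)]
\item Two letters which are both present, but not adjacent, never become adjacent. This is because right-hand sides are non-empty.
\item Suppose that a letter $z$ survives to the end of a derivation. Every step made while $z$ is present acts on one side of $z$. The steps on one side may be deleted, from any moment on, without affecting the other side.
\end{enumerate}

\begin{lemma}\label{l:critical}
For each critical word $W$ there is a number $B(W)$ such that no original letter survives a derivation from $W$ with more than $B(W)$ steps.
\end{lemma}

\begin{proof}
If the letter $z$ of $W=uzv$ survives, then the derivation splits into derivations from $u$ and from $v$. Both words are terminating.
\end{proof}

An \emph{occurrence of $y$ from $W$}, where $y$ is non-empty, is a finite derivation from $W$ together with a distinguished factor $y$ of its last word. Its \emph{length} is its number of steps. It is \emph{fresh} if the distinguished factor contains no original letter. An occurrence of $x$ from $W$ and one of $y$ from $x$ compose to give an occurrence of $y$ from $W$, which is fresh if either of the two is fresh.

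\begin{lemma}\label{l:undo}
Suppose that the last word of a derivation from $W$ contains a factor $y_1z$, where $z$ is the first letter of the right-hand side created by a step applying $l\to r$. Then $y_1l$ has an occurrence from $W$ with fewer steps. In it the letters of $y_1$ are created by the same steps, and have the same depths, as before.
\end{lemma}

\begin{proof}
Delete all later steps to the right of $z$. Every remaining later step acts to the left of this copy of $r$, so the step which created it can be deleted as well.
\end{proof}

\subsection*{Pieces and cuts}
Consider a fresh occurrence of $y$. A \emph{piece} is a maximal block of consecutive letters of $y$ created by the same step. The rule of that step is the \emph{rule of the piece}. By (O1), a piece is a factor of the right-hand side that was created.

The \emph{positions} in $y$ are the integers $0,\ldots,|y|$, position $c$ being the point after the $c$th letter. A \emph{cut} is a position between two pieces. It is a \emph{right cut} if the piece on its right was created later than the piece on its left, and a \emph{left cut} otherwise. By (O1), the piece following a right cut begins with the first letter created by its step. Likewise, the piece preceding a left cut ends with the last letter created by its step. The \emph{rule of a cut} is the rule of the later of its two pieces.

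\begin{lemma}\label{l:visible}
Let $l\to r$ be a rule. If $y_1ry_2$ has a fresh occurrence from $W$, then $y_1ly_2$ has a shorter occurrence from $W$.
\end{lemma}

\begin{proof}
Restrict the occurrence to the factor $r$. Let $\pi$ be a piece of $r$ created as late as possible, and let $r'$ be the right-hand side of its rule. If $\pi$ has a neighbouring piece on each side, then $\pi=r'$ is a proper factor of $r$. If it has one only on the left, then $\pi$ is a proper suffix of $r$ and a prefix of $r'$. If it has one only on the right, then $\pi$ is a proper prefix of $r$ and a suffix of $r'$. All three cases are excluded by overlap-freeness.

Thus $\pi=r$ is a factor of $r'$, so the two rules coincide. Every letter created by the step in question survives, and that step can be deleted.
\end{proof}

Call a word \emph{reduced} if it has no right-hand side as a factor. In a fresh occurrence of a reduced word, a right cut is never followed immediately by a left cut, since the piece between them would be a whole right-hand side. So all left cuts precede all right cuts. The piece lying to the right of all left cuts and to the left of all right cuts is the \emph{central piece}. The pieces after it, called \emph{right pieces}, are proper prefixes of the right-hand sides of their rules. The \emph{left pieces}, which come before it, are proper suffixes.

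\subsection*{Shapes}
Consider a fresh occurrence of a reduced word $y$. Its \emph{right arm} is the possibly empty sequence
\[
(d_1,R_1),\ldots,(d_k,R_k),\qquad 0=d_1<\cdots<d_k,
\]
where $d_i$ is the distance from the end of the central piece to the $i$th right cut, and $R_i$ is the rule of that cut. The \emph{left arm} is defined symmetrically, reading outwards from the central piece. The \emph{centre} is the central piece, as a word, together with its rule. The \emph{shape} of the occurrence consists of its centre and its two arms. We write $e'\leq e$ if the shapes $e'$ and $e$ have the same centre and each arm of $e'$ is an initial segment of the corresponding arm of $e$.

The shape $e$ determines $y$, apart from the lengths of the outermost left and right pieces. It therefore determines the following word $Z(e)$. If there are no cuts, $Z(e)$ is the left-hand side of the rule of the central piece. Otherwise $Z(e)$ is obtained from $y$ by replacing the last right piece, if there is one, and the first left piece, if there is one, by the left-hand sides of their rules.

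\begin{lemma}\label{l:shape}
Suppose that a fresh occurrence of a reduced word $y$ from $W$ has shape $e$.
\begin{enumerate}[(i)]
\item We have $Z(e)\to^+uyv$ for some $u$ and $v$, and $Z(e)$ has a shorter occurrence from $W$.
\item Shortening the arms of $e$ to any initial segments gives the shape of a fresh occurrence of a reduced word from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) is clear from the definition. If there are no cuts, stop the derivation just before the step which creates $y$. Otherwise apply Lemma~\ref{l:undo} at the last right cut, if there is one, and then its mirror image at the first left cut, if there is one. For (ii), remove outer pieces from the distinguished factor.
\end{proof}

\section{A rigidity lemma}\label{s:rigid}

In this section we use the assumption that the left graph is a forest. Let $y$ be a reduced word. For a position $c\leq |y|-p-1$, let $\gamma(c)$ be the word formed by the $p+1$ letters of $y$ following $c$.

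Consider a fresh occurrence of $y$ in which the letter preceding $c$ lies in a right piece. Suppose that this piece starts at position $i$ and has rule $l\to r$. The \emph{state} at $c$ is the pair $(l\to r,\,c-i)$. There are finitely many possible states. Let $\alpha(c)$ be the word formed by the $p+1$ letters of $r$ which follow its first $c-i$ letters. It depends only on the state.

\begin{lemma}\label{l:window}
In this situation $\alpha(c)$ exists, and the left graph contains a directed path from $\alpha(c)$ to $\gamma(c)$ with the following property. If $c$ is not a cut, the path is empty. If $c$ is a cut, the path is non-empty and its last edge is the rule of the cut.
\end{lemma}

\begin{proof}
Let $\pi$ be the piece in question. If it is the last piece of $y$, then $\gamma(c)$ lies inside $\pi$ and the claim is clear. So suppose that another piece follows. Let $z$ be the last letter of $\pi$, and write $r=\pi\rho$. Then $\rho$ is a non-empty proper suffix of $r$.

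Call a step \emph{adjacent} if it is made after the creation of $z$ and its redex begins immediately after $z$. The cut after $\pi$ is a right cut. Hence adjacent steps exist, and the last of them creates the next piece. In particular, $z$ is always followed by at least $p+1$ letters. Call the word which they form the \emph{window}.

An adjacent step moves the window along the edge of its rule. Any other step to the right of $z$ begins at least one letter further on and preserves the first $p$ letters of its redex, so it leaves the window unchanged as a word. Thus the window travels along a non-empty directed path whose last edge is the rule of the next piece.

The first $p$ letters of the initial window begin a left-hand side, and hence a right-hand side. If $|\rho|\leq p$, then $\rho$ would be a prefix of that right-hand side, contrary to overlap-freeness. So the initial window is the prefix of $\rho$ of length $p+1$. This proves the lemma when $c$ is the end of $\pi$.

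The two ends of an edge have the same first $p$ letters. So, in the last word of the derivation, $\pi$ is followed by the first $p$ letters of $\rho$. This gives $\alpha(c)=\gamma(c)$ when $c$ is before the end of $\pi$.
\end{proof}

\begin{lemma}\label{l:centres}
Given two fresh occurrences of a reduced word $y$, no right cut of the first lies strictly before a left cut of the second.
\end{lemma}

\begin{proof}
Otherwise the letter following some right cut $i$ of the first occurrence lies in a left piece $\sigma$ of the second. Let $\sigma$ end at position $j>i$, and let $i'$ be the last cut of the first occurrence strictly before $j$. Then $i'\geq i$, so $i'$ is a right cut. The non-empty factor of $y$ between $i'$ and $j$ is a prefix of a right-hand side. It is also a suffix of $\sigma$, and hence a proper suffix of a right-hand side. This contradicts overlap-freeness.
\end{proof}

\begin{proposition}\label{p:rigid}
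There is a finite set $\cA$ of finite or infinite sequences with the following property. Take two fresh occurrences of a reduced word $y$, possibly from different words. Suppose that the last piece of the first is a right piece of length greater than $p$, starting at position $f$ and having rule $R$. Suppose also that the second has no right cut at $f$ with rule $R$. Then the right arm of the first occurrence is an initial segment of a member of $\cA$.
\end{proposition}

\begin{proof}
The last piece has length greater than $p$, so $\gamma(c)$ is defined for all $c\leq f$.

We first show that the two occurrences have no common right cut with the same rule. Such a cut would lie at a position $c<f$, and the two states at $c+1$ would be equal. Suppose that the two states at some position $c'\leq f$ are equal. Then the two paths given by Lemma~\ref{l:window} have the same endpoints, so they coincide, because the left graph is a forest. Hence either neither occurrence has a cut at $c'$, or both have a cut there with the same rule. If $c'<f$, the states at $c'+1$ are therefore equal again. By induction the second occurrence has a right cut at $f$ with rule $R$, a contradiction.

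Let $c_0$ be the first right cut of the first occurrence, and put $c_1=c_0+N$. There are only finitely many possible right arms with $f<c_1$, and we put them all in $\cA$. Now assume that $f\geq c_1$. By Lemma~\ref{l:centres}, the central piece of the second occurrence starts at or before $c_0$. Its length is less than $N$, so it ends before $c_1$. Therefore both occurrences have a state at each position $c$ with $c_1\leq c\leq f$.

Fix such a position $c$. Lemma~\ref{l:window} gives directed paths $P_1$ and $P_2$ to $\gamma(c)$ from vertices $\alpha_1$ and $\alpha_2$ which are determined by the two states. As the occurrences have no common right cut with the same rule, $P_1$ and $P_2$ do not end with the same edge. In a forest this means that they meet only at $\gamma(c)$. So the unique simple path from $\alpha_1$ to $\alpha_2$ consists of $P_1$, traversed forwards, followed by $P_2$, traversed backwards. It follows that $P_1$ and $P_2$ are determined by the two states. Consequently the pair of states at $c$ determines which occurrences have a cut at $c$, the rules of those cuts, and, if $c<f$, the pair of states at $c+1$.

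The pairs of states thus evolve according to a partial function which depends only on $\cS$. There are finitely many possibilities for the part of the first right arm before $c_1$, together with the pair of states at $c_1$. For each possibility, iterate the partial function for as long as it is defined, and record the cuts which it prescribes for the first occurrence. Put the resulting sequences in $\cA$. The first occurrence has no cut after $f$, so its right arm is an initial segment of one of them.
\end{proof}

Enlarge $\cA$ so that it contains the finitely many arms in which every distance is at most $p+q$, including the empty arm. Let $\cA'$ be the analogous set for left arms, obtained from the mirror image of the proposition.

\begin{definition}
A shape is \emph{exceptional} if its right arm is an initial segment of a member of $\cA$ and its left arm is an initial segment of a member of $\cA'$. For a word $W$, let $E(W)$ be the set of exceptional shapes of fresh occurrences of reduced words from $W$.
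\end{definition}

Let $\cE$ be the set of all triples consisting of a centre and initial segments of members of $\cA'$ and $\cA$, ordered in the same way as shapes. There are finitely many centres. Once a centre and members of $\cA'$ and $\cA$ are fixed, a triple is determined by the numbers of terms in its two arms. So $\cE$ satisfies the hypothesis of Lemma~\ref{l:wqo}. By Lemma~\ref{l:shape}(ii), each $E(W)$ is a downset of $\cE$. Composing occurrences shows that $W\succeq W'$ implies $E(W)\supseteq E(W')$.

\section{Undoing derivations and the proof of Theorem~B}\label{s:proofB}

Let $W$ be a critical word and $\cV$ a non-empty set of words. Let $\cR$ be the set of non-empty words reached by every member of $\cV$, and let $\cR_W$ be the set of words in $\cR$ reached by $W$. Call the pair $(W,\cV)$ \emph{admissible} if
\begin{enumerate}[({A}1)]
\item every word in $\cR$ has a fresh occurrence from every member of $\cV$; and
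\item $E(W)\subseteq E(V)$ for every $V\in\cV$.
\end{enumerate}
By Lemma~\ref{l:shape}(i), condition (A2) implies that $Z(e)\in\cR$ for all $e\in E(W)$.

\begin{lemma}\label{l:step}
Let $(W,\cV)$ be admissible, and take a fresh occurrence of a word $y\in\cR$ from $W$. Then one of the following holds.
\begin{enumerate}[(a)]
\item Some $x\in\cR$ with $x\to^+uyv$, for some $u$ and $v$, has a shorter occurrence from $W$.
\item We have $|y|>p+q$, and $y$ has a shorter occurrence from $W$ in which its $(q+1)$st letter has the same depth as before.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $y=y_1ry_2$ for a rule $l\to r$. By Lemma~\ref{l:visible}, the word $x=y_1ly_2$ has a shorter occurrence from $W$. The same lemma and (A1) show that every member of $\cV$ reaches $x$. So (a) holds.

We may now assume that $y$ is reduced. Let $e$ be the shape of the occurrence. If $e$ is exceptional, then (a) holds with $x=Z(e)$, by Lemma~\ref{l:shape}(i). So assume that $e$ is not exceptional. In particular $|y|>p+q$.

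Suppose that the right arm is not an initial segment of a member of $\cA$. Then it is non-empty. Write $y=y_1\pi$, where $\pi$ is the last right piece, and let $l\to r$ be the rule of $\pi$. By Lemma~\ref{l:undo}, the word $x=y_1l$ has a shorter occurrence from $W$.

If $|\pi|\leq p$, then $\pi$ is a prefix of $l$, so $y$ is a prefix of $x$. The $(q+1)$st letter of $y$ lies in $y_1$, and (b) holds.

If $|\pi|>p$, take any $V\in\cV$ and a fresh occurrence of $y$ from $V$. By Proposition~\ref{p:rigid}, this occurrence has a right cut at position $|y_1|$ with rule $l\to r$. Lemma~\ref{l:undo} then gives $V\succeq x$. Hence $x\in\cR$, and (a) holds.

The remaining case, in which the left arm is not an initial segment of a member of $\cA'$, is symmetric. If the first piece has length at most $q$, then it does not contain the $(q+1)$st letter of $y$, and we obtain (b). Otherwise we obtain (a).
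\end{proof}

\begin{proposition}\label{p:finite}
If $(W,\cV)$ is admissible and every word in $\cR_W$ is terminating, then $\cR_W$ is finite.
\end{proposition}

\begin{proof}
Let $y\in\cR_W$. Among all occurrences from $W$ of words $x\in\cR$ with $x\succeq y$, choose a shortest one. By Lemma~\ref{l:step} it is not fresh, so its length is at most $B(W)$. Only finitely many words $x$ have an occurrence from $W$ of at most this length. Those which lie in $\cR$ are terminating, so each reaches only finitely many words $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(i)]
Let $w$ be non-terminating, and enumerate $A^*$ as $x_1,x_2,\ldots$. Let $W_1$ be a critical factor of $w$. Given a critical word $W_n$, put $U=x_n$ if $x_n$ is non-terminating and $W_n\succeq x_n$, and put $U=W_n$ otherwise. Follow an infinite derivation from $U$ for more than $B(W_n)$ steps, and let $W_{n+1}$ be a critical factor of the word obtained. This construction has two properties.
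\begin{enumerate}[(1)]
\item $W_{n+1}$ has a fresh occurrence from $W_n$, by Lemma~\ref{l:critical}.
\item If $x_n$ is non-terminating and $W_n\succeq x_n$, then $x_n\succeq W_{n+1}$.
\end{enumerate}

Let $\cV=\{W_1,W_2,\ldots\}$, and define $\cR$ as above. Suppose that $\cR$ contains a non-terminating word $x$. Any non-terminating word reached by $x$ lies in $\cR$. If that word is $x_n$, then $x_n\succeq W_{n+1}\succeq x$ by (2). So $x$ is a sink, and $w$ reaches it.

Suppose instead that every word in $\cR$ is terminating. A non-empty word which is a factor of infinitely many terms $W_n$ belongs to $\cR$. Hence no word appears infinitely often in the sequence $(W_n)$, and so $|W_n|\to\infty$. For each $k\geq1$, some word of length $k$ is then a factor of infinitely many terms. Thus $\cR$ is infinite.

By (1), every word in $\cR$ has a fresh occurrence from every $W_n$. The downsets $E(W_n)$ decrease, so by Lemma~\ref{l:wqo} they are constant from some index $m$ onwards. Therefore $(W_m,\cV)$ is admissible. Since $\cR_{W_m}=\cR$, Proposition~\ref{p:finite} says that $\cR$ is finite. This is a contradiction.
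\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(ii)]
Suppose that there are infinitely many pairwise inequivalent sinks. We may assume that they are all critical and all begin with the same letter. By Lemma~\ref{l:wqo}, two of them, say $W$ and $V$, satisfy $E(W)\subseteq E(V)$.

A critical sink has a fresh occurrence from itself. Indeed, a sufficiently long initial part of an infinite derivation from it ends in a non-terminating word with no original letters, and this word reaches the sink. It follows that $(W,\{V\})$ is admissible.

The set $\cR_W$ consists of the non-empty words reached by both $W$ and $V$. It contains their common first letter. All its members are terminating, since $W$ and $V$ are inequivalent. By Proposition~\ref{p:finite} it is finite. Choose $y\in\cR_W$ from which the longest possible derivation starts.

Composing a fresh occurrence of $W$ from $W$ with itself sufficiently often, we obtain an occurrence of $y$ from $W$ in which every letter of $y$ has depth greater than $B(W)$. If $|y|\leq p+q$, take this occurrence. Otherwise take a shortest occurrence of $y$ from $W$ among those in which the $(q+1)$st letter has depth greater than $B(W)$.

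In either case the chosen occurrence has more than $B(W)$ steps, so it is fresh, and alternative (b) of Lemma~\ref{l:step} is impossible. Hence there is $x\in\cR_W$ with $x\to^+uyv$. This word has a longer derivation than any from $y$, contradicting the choice of $y$.
\end{proof}

\section{Compression and one-rule systems}\label{s:one}

The next lemma is part of the known description of confluent rules; see~\cite{OW,Wra}. We include a short proof.

\begin{lemma}\label{l:border}
Suppose that $|l|<|r|$, that $l$ is not a factor of $r$, and that the rule $r\to l$ is confluent. Then every border of $r$ is both a prefix and a suffix of $l$.
\end{lemma}

\begin{proof}
Let $s$ be the longest common prefix of $l$ and $r$. Then $l$ begins with $sa$ and $r$ begins with $sb$, for distinct letters $a$ and $b$. Order $A$ so that $a<b$. Write $x\ll y$ if the words $x$ and $y$ differ at some position where both have a letter, and $x$ has the smaller letter at the first such position. This relation is transitive. An application of $r\to l$ makes a word smaller with respect to it.

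Let $r=x\beta=\beta y$, where $\beta$ is a border, and suppose that $|\beta|>|s|$. The word $xr=ry$ rewrites under $r\to l$ to both $xl$ and $ly$. The first of these begins with $sb$ and the second with $sa$. A step can change the first $|s|+1$ letters of a word only if its redex is a prefix. Hence every descendant of $ly$ begins with $sa$.

On the other hand, $\beta$ begins with $sb$, so $xl\ll x\beta=r$. No descendant of $xl$ therefore begins with $r$, and so they all begin with $sb$. This contradicts confluence. Thus $|\beta|\leq|s|$, and $\beta$ is a prefix of $l$. The argument for suffixes is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
If $l$ is a factor of $r$, take $L=\{l\}$. Assume that it is not. If $|r|<|l|$, every word is terminating. The same is true if $|r|=|l|$, since each step then increases a word of fixed length in a suitable lexicographic order. In these two cases take $L=\emptyset$.

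Now let $|l|<|r|$. Let $P$ and $Q$ be the lengths of the longest common prefix and the longest common suffix of $l$ and $r$. Both are less than $|l|$. Let $k$ be the greatest length of a border of $r$, with $k=0$ if there is none. By Lemma~\ref{l:border} we have $k\leq\min(P,Q)$.

For a word $w$ of length greater than $k$, let $\widehat w$ be the sequence of its factors of length $k+1$, read from left to right. We view $\widehat w$ as a word over the alphabet $A^{k+1}$. It determines $w$, and its non-empty factors are exactly the words $\widehat y$ with $y$ a factor of $w$ of length greater than $k$.

The words $l$ and $r$ have the same first $k$ letters and the same last $k$ letters. Hence for all $u$ and $v$ there are $u'$ and $v'$ with
\[
\widehat{ulv}=u'\,\widehat l\,v'\qquad\text{and}\qquad\widehat{urv}=u'\,\widehat r\,v'.
\]
Every occurrence of $\widehat l$ in $\widehat w$ arises in this way. So derivations from $w$ under $l\to r$ correspond exactly to derivations from $\widehat w$ under $\widehat l\to\widehat r$.

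A border of $\widehat r$ would give a border of $r$ of length greater than $k$. So the system $\{\widehat l\to\widehat r\}$ has overlap-free right-hand sides. It has margins $P-k$ and $Q-k$, and each of its two graphs has a single edge, with distinct endpoints. Thus it is cycle-free.

Theorem~\ref{t:B} gives a finite set $\widehat L$ of looping words such that every non-terminating word of this system reaches a member of $\widehat L$. Put $L=\{y\mid\widehat y\in\widehat L\}$. By the correspondence above, the members of $L$ are looping, and every word which is non-terminating for $l\to r$ reaches one of them.
\end{proof}

\section{The role of the hypotheses}\label{s:hyp}

Cycle-freeness cannot be dropped from Theorem~B. The following example is in the spirit of those in~\cite{GZ}.

\begin{example}
The system
\[
ab\to gacc,\qquad cb\to bc,\qquad cd\to bd
\]
has overlap-free right-hand sides. Every descendant of $abd$ has the form $g^kawd$ with $w\in\{b,c\}^+$. Such a word always contains a redex, so $abd$ is non-terminating. The first rule increases $|w|$, while the other two preserve it and together form a terminating system.

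A non-terminating factor of $g^kawd$ must therefore contain $a$. It must also contain $d$, since otherwise the first rule can be used only as many times as there are letters $b$. So the factor has the form $g^jawd$. It cannot be looping: a loop would have to use the first rule, after which the distance from $a$ to $d$ is permanently larger. Hence $abd$ reaches no looping word.
\end{example}

In this example the last two rules give parallel edges in the left graph. Two histories of a word can then agree for arbitrarily long before separating, which is what the first part of the proof of Proposition~\ref{p:rigid} rules out.

We do not know whether the assumption on right-hand sides is needed. It is used in Lemmas~\ref{l:visible}, \ref{l:window} and~\ref{l:centres}. Without it, a long word may be assembled from prefixes of right-hand sides in one history and from suffixes in another, and our argument gives no control over such words. Every rule $l\to r$ in which neither side is a factor of the other is cycle-free for suitable margins. So removing this assumption from Theorem~\ref{t:B}(i) would settle Zantema's problem, and the local termination problem, for all one-rule systems.

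\begin{thebibliography}{99}

\bibitem{Adi1} S.~I. Adian. Defining relations and algorithmic problems for groups and semigroups. \emph{Trudy Mat. Inst. Steklov.}, 85, 1966.

\bibitem{Adi2} S.~I. Adian. Transformations of words in a semigroup presented by a system of defining relations. \emph{Algebra i Logika}, 15(6):611--621, 1976.

\bibitem{BO} R.~V. Book and F.~Otto. \emph{String-rewriting systems}. Springer, New York, 1993.

\bibitem{Der} N.~Dershowitz. Open. Closed. Open. In \emph{Term rewriting and applications}, Lecture Notes in Comput. Sci. 3467, pages 376--393. Springer, 2005.

\bibitem{Ges1} A.~Geser. Decidability of termination of grid string rewriting rules. \emph{SIAM J. Comput.}, 31(4):1156--1168, 2002.

\bibitem{Ges2} A.~Geser. Termination of string rewriting rules that have one pair of overlaps. In \emph{Rewriting techniques and applications}, Lecture Notes in Comput. Sci. 2706, pages 410--423. Springer, 2003.

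\bibitem{GZ} A.~Geser and H.~Zantema. Non-looping string rewriting. \emph{RAIRO Theor. Inform. Appl.}, 33(3):279--301, 1999.

\bibitem{GS} R.~D. Gray and B.~Steinberg. A Lyndon's identity theorem for one-relator monoids. arXiv:1910.09914, 2019.

\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{Kfo} A.~Kfoury. String rewriting systems: brief introduction and sample of open problems. arXiv:2608.19397, 2026.

\bibitem{KKS} Y.~Kobayashi, M.~Katsura and K.~Shikishima-Tsuji. Termination and derivational complexity of confluent one-rule string-rewriting systems. \emph{Theoret. Comput. Sci.}, 262:583--632, 2001.

\bibitem{Kur} W.~Kurth. One-rule semi-Thue systems with loops of length one, two or three. \emph{RAIRO Inform. Th\'eor. Appl.}, 30(5):415--429, 1996.

\bibitem{MS} Y.~Matiyasevich and G.~S\'enizergues. Decision problems for semi-Thue systems with a few rules. \emph{Theoret. Comput. Sci.}, 330(1):145--169, 2005.

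\bibitem{McN} R.~McNaughton. Semi-Thue systems with an inhibitor. \emph{J. Automat. Reason.}, 26:409--431, 2001.

\bibitem{MG} W.~Moczyd\l owski and A.~Geser. Termination of single-threaded one-rule semi-Thue systems. In \emph{Term rewriting and applications}, Lecture Notes in Comput. Sci. 3467, pages 338--352. Springer, 2005.

\bibitem{NB} C.-F. Nyberg-Brodda. The word problem for one-relation monoids: a survey. \emph{Semigroup Forum}, 103:297--355, 2021.

\bibitem{OW} F.~Otto and C.~Wrathall. A note on Thue systems with a single defining relation. \emph{Math. Systems Theory}, 18:135--143, 1985.

\bibitem{RTA} The RTA list of open problems, Problems 21 (M.~Dauchet) and 95 (H.~Zantema). \url{https://www.cs.tau.ac.il/~nachum/rtaloop/}.

\bibitem{Sen} G.~S\'enizergues. On the termination problem for one-rule semi-Thue system. In \emph{Rewriting techniques and applications}, Lecture Notes in Comput. Sci. 1103, pages 302--316. Springer, 1996.

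\bibitem{SKK} K.~Shikishima-Tsuji, M.~Katsura and Y.~Kobayashi. On termination of confluent one-rule string-rewriting systems. \emph{Inform. Process. Lett.}, 61(2):91--96, 1997.

\bibitem{Wra} C.~Wrathall. Confluence of one-rule Thue systems. In \emph{Word equations and related topics}, Lecture Notes in Comput. Sci. 572, pages 237--246. Springer, 1992.

\bibitem{ZG} H.~Zantema and A.~Geser. A complete characterization of termination of $0^p1^q\to1^r0^s$. \emph{Appl. Algebra Engrg. Comm. Comput.}, 11:1--25, 2000.

\end{thebibliography}
\end{document}
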